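\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\widetilde{\mathcal Z}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Ff}{\mathbb F_4}
\newcommand{\G}{\mathbb G}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\modmod}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}

\title[The $K(2)$-local homotopy groups of $Z$]
{The $K(2)$-local homotopy groups of $Z$ and of its invertible twists}
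\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Egger introduced a class $\ZZ$ of finite $2$-local spectra of
type $2$ and conjectured that
$\pi_*L_{K(2)}Z\cong\Ft[v_2^{\pm1}]\otimes E(a_1,a_3,a_5,\zeta)$ for every
$Z\in\ZZ$. We prove this conjecture: the homotopy fixed point spectral sequence
collapses and has no hidden $2$-extensions. Up to a shift, the same answer holds
after smashing $Z$ with any invertible $K(2)$-local spectrum. We also construct
members of $\ZZ$ whose Morava module is not annihilated by $2$. Thus $2$
annihilates the homotopy groups of $L_{K(2)}Z$, but need not annihilate its
identity map.
\end{abstract}

\maketitle
\begin{center}
Keywords: $K(2)$-local, Morava stabilizer group, Gross--Hopkins duality
\end{center}
\tableofcontents

\section{Introduction}\label{Sec:intro}

All spectra in this paper are $2$-local, $H^*$ denotes mod $2$ cohomology, and
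$A$ is the Steenrod algebra. In \cite{BE1}, Bhattacharya and Egger introduced
the class $\ZZ$ of finite spectra $Z$ for which there is an isomorphism of
$A(2)$-modules
\[ H^*Z\cong B(2):=A(2)\modmod E(Q_2). \]
They showed that $\ZZ$ is nonempty, and that each of its members has type $2$
and carries a self-map $v:\Sigma^6Z\to Z$ inducing multiplication by $v_2$ in
$K(2)$-homology. These spectra were proposed as test objects for the telescope
conjecture at height $2$, in analogy with Mahowald's use of $S^0/2\wedge C\eta$
at height $1$. The telescope conjecture has since been disproved \cite{BHLS}.
Our subject is the $K(2)$-local side of the comparison.

In \cite{BE2}, Bhattacharya and Egger determined the $E_2$-page of the homotopy
fixed point spectral sequence converging to $\pi_*L_{K(2)}Z$. They were left
with one possible family of $d_3$-differentials and several possible hidden
$2$-extensions, and conjectured that none of these occurs for any $Z\in\ZZ$.
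Beaudry, Behrens, Bhattacharya, Culver and Xu \cite[\S8.5]{BBBCX} then proved
that the spectral sequence collapses for one particular $Z$, using its
$\tmf$-resolution together with machine calculations of $\Ext$. They also
excluded further hidden extensions for that spectrum, although possible
$2$-extensions remain in their final chart.

\subsection*{Summary of results}
We prove the conjecture of \cite{BE2} in full.

\begin{thm}\label{thm:main}
For every $Z\in\ZZ$, the homotopy fixed point spectral sequence for
$\pi_*L_{K(2)}Z$ collapses at the $E_2$-page, and there is an isomorphism of
graded $\Z[v_2^{\pm1}]$-modules
\[ \pi_*L_{K(2)}Z\cong\Ft[v_2^{\pm1}]\otimes E(a_1,a_3,a_5,\zeta), \]
where $|a_i|=i$, $|\zeta|=-1$, and $v_2$ acts through the self-map $v$.
\end{thm}

In other words, $\pi_nL_{K(2)}Z$ is an $\Ft$-vector space whose dimension is
given by the last row of Table~\ref{table}. Theorem~\ref{thm:main} is the case
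$P=L_{K(2)}S^0$ of the next result, which determines the homotopy groups of
$L_{K(2)}Z$ graded by the whole $K(2)$-local Picard group. The invariant
$d(P)\in\Z/6$ is read off from the Morava module of $P$ modulo the maximal
ideal (Definition~\ref{def:d}).

\begin{thm}\label{thm:pic}
Let $Z\in\ZZ$ and let $P$ be any invertible $K(2)$-local spectrum. The homotopy
fixed point spectral sequence for $\pi_*(P\wedge Z)$ collapses at the
$E_2$-page, and
\[ \pi_*(P\wedge Z)\cong
   \Sigma^{d(P)}\,\Ft[v_2^{\pm1}]\otimes E(a_1,a_3,a_5,\zeta). \]
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
t-s \bmod 6 & 0&1&2&3&4&5\\ \hline
s=4 & \cdot&\cdot&1&\cdot&\cdot&\cdot\\
s=3 & \cdot&1&\cdot&2&\cdot&1\\
s=2 & 2&\cdot&2&\cdot&2&\cdot\\
s=1 & \cdot&1&\cdot&1&\cdot&2\\
s=0 & 1&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
\text{total} & 3&2&3&3&2&3
\end{array}
\]
\caption{The dimensions over $\Ft$ of $E_2^{s,t}=E_\infty^{s,t}$ for
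$P\wedge Z$ when $d(P)=0$. All other entries are zero.}\label{table}
\end{table}

One might hope to explain the absence of hidden extensions by showing that $2$
annihilates the identity map of $L_{K(2)}Z$. This stronger statement is false.
Write $\E$ for Morava $E$-theory at height $2$.

\begin{thm}\label{thm:sharp}
For every $Z\in\ZZ$ there is a $Z'\in\ZZ$ such that $H^*Z'\cong H^*Z$ as
$A$-modules and $2\cdot\E_*Z'\neq0$. The identity map of $L_{K(2)}Z'$ is not
annihilated by $2$, and $\tmf\wedge Z'$ is not equivalent to $k(2)$.
\end{thm}

Theorem~\ref{thm:sharp} shows that two assertions of \cite{BE1,BE2}, namely
that $(2,v_1)$ annihilates $BP_*Z$ and that $\tmf\wedge Z\simeq k(2)$, cannot
hold for all members of $\ZZ$. We use neither. In particular we give a new
derivation of the $E_2$-page, valid for the whole class. It agrees with the one
found in \cite{BE2}.

The proof of Theorem~\ref{thm:pic} rests on two maps out of the eight-cell
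complex $A_1$ of Davis and Mahowald. The first is a map $A_1\to Z$ of order
$2$, which excludes hidden extensions in the stems congruent to $0$, $1$ and
$5$ modulo $6$. The second is a map $A_1\to\Sigma^2A_1$, which forces the
bottom class of $P\wedge Z$ to survive for every $P$. The stems congruent to
$2$ and $3$ are then reached through Gross--Hopkins duality. This last step
replaces $Z$ by another member of $\ZZ$ and twists it by an invertible
spectrum, so the extra generality of Theorem~\ref{thm:pic} is used even in the
proof of Theorem~\ref{thm:main}. No machine calculation is involved, and we do
not need the structure of the Picard group.

Our description of the Morava module of $Z$, and the use of the subgroup $K^1$
to compute its cohomology, follow \cite{BE2}. The study of an invertible
spectrum through the differentials on an invariant generator goes back to
\cite{HoSa}; see \cite{BBGHPS} for the case $n=p=2$. The interplay between
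Gross--Hopkins duality and the homotopy groups of a type $2$ complex was
exploited at the prime $3$ in \cite{GH}.

\section*{Organization of the paper}
Section~\ref{Sec:background} collects the facts we quote and proves a general
lemma on hidden extensions. Section~\ref{Sec:BP} describes $BP_*Z$, and
Section~\ref{Sec:action} computes the $E_2$-page for $P\wedge Z$.
Section~\ref{Sec:duality} contains a short calculation with the duality
resolution. The two maps out of $A_1$ are constructed in Section~\ref{Sec:A1}.
Theorems~\ref{thm:main} and~\ref{thm:pic} are proved in
Section~\ref{Sec:homotopy}, and Theorem~\ref{thm:sharp} in
Appendix~\ref{appendix}.

\section{Morava modules and the homotopy fixed point spectral sequence}
\label{Sec:background}

Let $\E$ be the Morava $E$-theory of the height $2$ Honda formal group law over
$\Ff$. Thus $\E_*=\mathbb W[[u_1]][u^{\pm1}]$ with $\mathbb W=W(\Ff)$ and
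$|u|=-2$. Put
\[ \m=(2,u_1),\qquad \kk_*=\E_*/\m=\Ff[u^{\pm1}],\qquad v_2=u^{-3}, \]
and $\E_*X=\pi_*L_{K(2)}(\E\wedge X)$. Let $\St$ and
$\G=\St\rtimes\mathrm{Gal}(\Ff/\Ft)$ be the small and the big Morava stabilizer
groups. Group cohomology is always continuous. For a Morava module $V_*$,
Galois descent \cite[Lemma~1.32]{BG} gives
\begin{equation}\label{eq:galois}
H^*(\St;V_t)\cong\mathbb W\otimes_{\Z_2}H^*(\G;V_t).
\end{equation}
So the vanishing of a class, or the surjectivity of an induced map, may be
checked on $\St$.

\subsection*{The stabilizer group}
We use the following facts from \cite{Bea}; they are also reviewed in
\cite[\S\S4--5]{BE2}. Let $S=F_{1/2}\St$ and $F=F_{2/2}\St$ be the first two
terms of the standard filtration. Let $z\in\St$ be the central element $-1$,
and $C_2=\langle z\rangle$.

\begin{enumerate}
\item[(G1)] We have $\St=S\rtimes C_3$. The pro-$2$-group $S$ acts trivially on
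$\kk_*$, and $C_3$ acts on $\kk_0,\kk_2,\kk_4$ by its three characters, the
trivial one occurring on $\kk_0$.

\item[(G2)] The determinant $\St\to\Z_2^\times$ is surjective. Let $\St^1$ be
the kernel of the norm $\zeta:\St\to\Z_2^\times/\{\pm1\}\cong\Z_2$. There are
decompositions
\[ \St=K\rtimes G_{24},\qquad \St^1=K^1\rtimes G_{24},\qquad F=K\times C_2, \]
where $G_{24}=Q_8\rtimes C_3$ and $K^1=K\cap\St^1$. The determinant is trivial
on $G_{24}$, and so it is surjective on $K$.

\item[(G3)] (Goerss--Henn, \cite[Theorem~2.5.13]{Bea}.) There is an isomorphism
\[ H^*(K^1;\Ft)\cong\Ft[e_0,e_1,e_2]/(e_0^2,\;e_1^2+e_0e_1,\;e_2^2+e_0e_2),
   \qquad |e_i|=1. \]
The group $C_3$ fixes $e_0$ and acts nontrivially on the span of $e_1,e_2$.

\item[(G4)] (Goerss--Henn--Mahowald--Rezk, \cite[Theorem~1.2.4]{Bea}.) For a
profinite $\Z_2[[\St^1]]$-module $V$ there is a spectral sequence
\[ E_1^{p,q}=H^q(\Gamma_p;V)\Longrightarrow H^{p+q}(\St^1;V),
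   \qquad 0\le p\le 3. \]
Here $\Gamma_0=G_{24}$, $\Gamma_1=\Gamma_2=C_2\times C_3$, and $\Gamma_3$ is a
conjugate of $G_{24}$ in $\St$. Its edge homomorphism is restriction to
$G_{24}$.
\end{enumerate}

For a finite spectrum $X$, the action of $\gamma\in\St$ on the image of $BP_*X$
in $\E_*X=\E_*\otimes_{BP_*}BP_*X$ is obtained from the coaction by evaluating
each $t_i\in BP_*BP$ at $\gamma$; see \cite[\S\S2, 4]{BE2}. Modulo $\m$, the
functions $t_i$ vanish on $C_3$, and
\begin{equation}\label{eq:ti}
t_1(\gamma)=\tau(\gamma)u^{-1}\quad(\gamma\in S),\qquad t_2(z)=v_2,
\end{equation}
where $\tau:S\to\Ff$ is a surjective homomorphism with kernel $F$.

\subsection*{Invertible spectra}
If $P$ is an invertible $K(2)$-local spectrum, then $\E_*P$ is free of rank one
over $\E_*$ \cite{HMS}. Suppose that it is concentrated in even degrees. The
group $\St$ acts on the $\Ff$-line $\E_0P/\m$ through a character of $C_3$. By
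(G1) this character becomes trivial after an even suspension of $P$, and then
Hilbert's Theorem~90 provides a $\G$-invariant generator of the line. This
justifies the following definition.

\begin{defn}\label{def:d}
Let $d(P)\in\Z/6$ be the unique class for which there is an isomorphism of
Morava modules $\E_*P/\m\cong\Sigma^{d(P)}\kk_*$. We call $P$
\emph{normalized} if $d(P)=0$, and in that case we fix an isomorphism
$\E_*P/\m\cong\kk_*$.
\end{defn}

The function $d$ is additive under smash product. If $X$ is finite of type $2$,
then $P\wedge X$ is $K(2)$-local and
$\E_*(P\wedge X)=\E_*P\otimes_{\E_*}\E_*X$. When $P$ is normalized and $V_*$ is
a Morava module annihilated by $\m$, we have a natural isomorphism
\begin{equation}\label{eq:untwist}
\E_*P\otimes_{\E_*}V_*\cong V_*.
\end{equation}

Let $M_2X$ denote the fiber of $L_2X\to L_1X$, and let $I$ be the spectrum
defined by $[X,I]=\Hom(\pi_0M_2X,\mathbb Q/\Z)$.

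\begin{thm}[Hopkins--Gross {\cite{HG}; see \cite[Proposition~1 and
Theorem~2]{Str}}]\label{thm:GH}
The spectrum $I$ is an invertible $K(2)$-local spectrum, and
$\E_*I\cong\Sigma^2\E_*[\det]$ as Morava modules.
\end{thm}

The determinant takes values in $\Z_2^\times=1+2\Z_2$, so $d(I)=2$.

\subsection*{Hidden extensions}
Let $Y$ be the smash product of an invertible $K(2)$-local spectrum with a
finite spectrum of type $2$. The $\Tot$-tower of
$L_{K(2)}(\E^{\wedge\bullet+1}\wedge Y)$ gives the strongly convergent homotopy
fixed point spectral sequence
\begin{equation}\label{eq:hfpss}
E_2^{s,t}=H^s(\G;\E_tY)\Longrightarrow\pi_{t-s}Y.
\end{equation}
Its term $E_1^{s,t}$ is the group of normalized continuous $s$-cochains of $\G$
with values in the finite group $\E_tY$ \cite{DH,BH}. We write $\Fil^s\pi_nY$
for the associated filtration.

\begin{lem}\label{lem:ext}
Let $g:X\to Y$ be a map between two such spectra, with $\E_*X$ and $\E_*Y$
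concentrated in even degrees. Let $t=n+s$ be even. Suppose that
\begin{enumerate}
\item $2g=0$;
\item $g_*:H^s(\G;\E_tX)\to H^s(\G;\E_tY)$ is surjective;
\item the map $H^{s+2}(\G;2\E_{t+2}Y)\to H^{s+2}(\G;\E_{t+2}Y)$ induced by the
inclusion of the submodule $2\E_{t+2}Y$ is zero.
\end{enumerate}
Then $2\cdot\Fil^s\pi_nY\subseteq\Fil^{s+3}\pi_nY$.
\end{lem}

\begin{proof}
Let $Y^s$ be the fiber of $Y\to\Tot_{s-1}$, and let $Y^s_r$ be the cofiber of
$Y^{r+1}\to Y^s$. These are exact functors of $Y$, and
$\pi_nY^s_s=E_1^{s,n+s}$.

Lift $x\in\Fil^s\pi_nY$ to $\tilde x\in\pi_nY^s$. The image of $\tilde x$ in
$E_1^{s,t}$ is a cocycle. By (2) it has the form $g_*a+d_1b$ for a cocycle
$a\in\pi_nX^s_s$. Subtracting from $\tilde x$ the image of $b$ under the
boundary map $\pi_{n+1}Y^{s-1}_{s-1}\to\pi_nY^s$ does not change $x$, so we may
assume that $b=0$. Since $d_1a=0$ and $E_1^{s+2,t+1}(X)=0$, the cocycle $a$
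lifts to $\tilde a\in\pi_nX^s_{s+2}$.

In $\pi_nY^s_{s+2}$, the difference $\tilde x-g_*\tilde a$ maps to zero in
$\pi_nY^s_s$. As $E_1^{s+1,t+1}(Y)=0$, it is the image of a cochain
$c\in\pi_nY^{s+2}_{s+2}=E_1^{s+2,t+2}(Y)$. By (1), the elements $2\tilde x$ and
$2c$ have the same image in $\pi_nY^s_{s+2}$. The square
\[
\begin{array}{ccc}
Y^{s+2}&\longrightarrow&Y^{s+2}_{s+2}\\
\downarrow&&\downarrow\\
Y^s&\longrightarrow&Y^s_{s+2}
\end{array}
\]
is homotopy cartesian, so some element of $\pi_nY^{s+2}$ maps to both
$2\tilde x$ and $2c$. Therefore $2c$ is a cocycle, and it represents $2x$ in
filtration $s+2$. It takes values in $2\E_{t+2}Y$, so by (3) it is a
coboundary. Hence $2x\in\Fil^{s+3}\pi_nY$.
\end{proof}

\section{The $BP_*BP$-comodule $BP_*Z$}\label{Sec:BP}

We need only a part of the comodule structure considered in \cite[\S3]{BE2},
but we must allow for hidden extensions in the module structure.

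\begin{lem}\label{lem:BP}
Let $Z\in\ZZ$. Then $BP_*Z$ is concentrated in even degrees and has generators
$x_0,x_2,x_4,x_6,y_6,y_8,y_{10},y_{12}$, indexed by degree, with the following
properties.
\begin{enumerate}
\item The elements $2$ and $v_1$ annihilate the generators, except that
\[ 2y_{12},\ v_1y_{10}\in\{0,v_2^2x_0\},\qquad v_1y_{12}\in\{0,v_2^2x_2\}. \]
\item The submodule $\mathsf M$ generated by the $x_i$ is a subcomodule. Both
$\mathsf M$ and $BP_*Z/\mathsf M$ are free over $BP_*/(2,v_1)$, on the $x_i$
and on the $y_i$ respectively.
\item For $0\le i\le3$, the coaction satisfies
\begin{align*}
\psi(x_{2i})&=\sum_j\tbinom ij\,t_1^{i-j}|x_{2j},\\
\psi(y_{6+2i})&=\sum_j\tbinom ij\,t_1^{i-j}|y_{6+2j}
   \quad\text{in the quotient comodule }BP_*Z/\mathsf M,\\
\psi(y_6)&=(t_2+t_1^3)|x_0+t_1^2|x_2+1|y_6.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The module $B(2)$ is free over $E(Q_0,Q_1)$ on generators of degrees $0$, $2$,
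$4$, $6$, $6$, $8$, $10$, $12$. The central element $Q_2\in A(2)$ acts
trivially on $H^*Z$, and hence so does $Q_i=[Sq^{2^i},Q_{i-1}]$ for every
$i>2$. The Adams spectral sequence for $BP\wedge Z$ therefore has $E_2$-page
\[ \Ft[v_2,v_3,\dots]\{x_0,x_2,x_4,x_6,y_6,y_8,y_{10},y_{12}\}, \]
on which $v_0$ and $v_1$ act trivially. This lies in even stems, so the
spectral sequence collapses. As in \cite[\S3]{BE2}, choose $x_{2i}$ and
$y_{6+2i}$ to lift the elements $\xi_1^{2i}$ and $\xi_1^{2i}\xi_2^2$ of the
$A(2)_*$-comodule $H_*Z\cong\Ft[\xi_1,\xi_2]/(\xi_1^8,\xi_2^4)$.

The product of a generator with $2$ or $v_1$ has Adams filtration at least $2$
and degree at most $14$. The only nonzero elements with these properties are
$v_2^2x_0$ and $v_2^2x_2$. This proves (1). It follows that $\mathsf M$ and
$BP_*Z/\mathsf M$ are quotients of the free modules named in (2). They equal
those free modules, by counting elements in each degree.

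Every coefficient in (3) has degree at most $6$. In this range the coaction on
$H_*Z$ determines the coefficients modulo $(2,v_1,v_2)$, through
$t_1\mapsto\xi_1^2$ and $t_2\mapsto\xi_2^2+\xi_1^6$, and it gives the stated
formulas. The ideal $(2,v_1)$ annihilates all the terms involved. The only
other possible correction is $v_2$ times a generator, and this is excluded by
the counit axiom. The first formula shows that $\mathsf M$ is a subcomodule.
\end{proof}

\section{The action of the small Morava stabilizer group on
$\E_*(P\wedge Z)$}\label{Sec:action}

\begin{notn}
In Sections \ref{Sec:action}--\ref{Sec:homotopy}, $Z$ is any member of $\ZZ$
and, unless stated otherwise, $P$ is any normalized invertible spectrum. We put
\[ W_*=\E_*(P\wedge Z),\qquad
   M_*=\E_*\otimes_{BP_*}\mathsf M=\kk_*\{x_0,x_2,x_4,x_6\},\qquad
   N_*=\kk_*\{x_0,x_2\}. \]
The Morava modules $\kk_*x_0\subset N_*\subset M_*$ do not depend on $Z$.
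\end{notn}

\begin{lem}\label{lem:M}
The group $F$ acts trivially on $M_*$. For even $t$, the projection
$M_t\to\kk_t$ onto the coefficient of $x_0$ identifies $M_t$ with the
$\St$-module coinduced from the $(F\rtimes C_3)$-module $\kk_t$. In particular
$M_t^S=\kk_tx_0$.
\end{lem}

\begin{proof}
Identify $M_0$ with the polynomials of degree at most $3$ in $\Ff[X]$, by
$u^ix_{2i}\mapsto X^i$. By Lemma~\ref{lem:BP}(3) and \eqref{eq:ti}, an element
$\gamma\in S$ acts by the substitution $X\mapsto X+\tau(\gamma)$. So $M_0$ is
the module of all functions on $\Ff\cong S/F$, and the projection is evaluation
at $0$. Multiplying by a power of $u$ gives the same description of the
$S$-module $M_t$. The projection is $C_3$-equivariant because $C_3$ fixes each
$x_i$.
\end{proof}

\begin{prop}\label{prop:W}
There is an exact sequence of Morava modules
\[ 0\to M_*\to W_*\to\Sigma^6M_*\to0, \]
and $2W_*\subseteq\kk_*x_0$. Moreover $W_t^{C_2}=M_t$, and $H^q(C_2;W_t)=0$ for
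$q>0$.
\end{prop}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:BP}, Landweber exactness and
\eqref{eq:untwist}.

Both $z-1$ and $2$ annihilate $M_*$ and $W_*/M_*$. Hence $z-1$ and $z+1$ induce
maps $W_t/M_t\to M_t$, and these are $S$-equivariant because $z$ is central.
The $S$-fixed points of $W_t/M_t$ are the elements $\lambda y_6$ with
$\lambda\in\kk_{t-6}$, by Lemma~\ref{lem:M}. Since $\m y_6=0$,
Lemma~\ref{lem:BP}(3) and \eqref{eq:ti} give
\[ (z\pm1)(\lambda y_6)=\lambda v_2x_0. \]
Thus the kernels of the two maps have no nonzero $S$-fixed points. As $S$ is a
pro-$2$-group, the kernels are zero, and by counting the maps are bijective. So
the kernels and the images of $z-1$ and $z+1$ on $W_t$ are all equal to $M_t$.
\end{proof}

\begin{prop}\label{prop:E2}
\leavevmode
\begin{enumerate}
\item The groups $H^s(\G;W_t)$ are $\Ft$-vector spaces with the dimensions
shown in Table~\ref{table}.
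\item The restriction $H^*(\St;W_t)\to H^*(F;W_t)$ is injective.
\item A nonzero continuous homomorphism $F\to M_t$ which vanishes on $z$
represents a nonzero class in $H^1(F;W_t)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:W}, inflation gives an isomorphism
\[ H^*(\Gamma/C_2;M_t)\cong H^*(\Gamma;W_t) \]
for every closed subgroup $\Gamma\subseteq\St$ containing $z$. Taking
$\Gamma=F$ proves (3). Taking $\Gamma=\St$ and using Shapiro's lemma with
Lemma~\ref{lem:M}, we obtain
\[ H^*(\St;W_t)\cong H^*(\St/C_2;M_t)\cong H^*(F/C_2;\kk_t)^{C_3}. \]
The resulting injection into $H^*(F/C_2;\kk_t)$ factors through
$H^*(F/C_2;M_t)\cong H^*(F;W_t)$. This proves (2), and shows that
$H^*(\St;W_t)$ is annihilated by $2$.

Since $\St^1$ acts transitively on $\St/(F\rtimes C_3)$, the same argument
gives
\[ H^s(\St^1;W_t)\cong\bigl(H^s(K^1;\Ft)\otimes\kk_t\bigr)^{C_3}. \]
By (G3), the representation $H^s(K^1;\Ff)$ of $C_3$ is the trivial character
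for $s=0,3$, and is the sum of the three characters for $s=1,2$. Therefore
$H^s(\St^1;W_t)$ has dimension one over $\Ff$ if $s=0,3$ and $t\equiv0\bmod6$,
or if $s=1,2$ and $t$ is even. It is zero otherwise. The pro-$2$-group
$\St/\St^1\cong\Z_2$ must act trivially on these lines, so there are exact
sequences
\[ 0\to H^{s-1}(\St^1;W_t)\to H^s(\St;W_t)\to H^s(\St^1;W_t)\to0. \]
Together with \eqref{eq:galois}, this proves (1).
\end{proof}

\section{The duality resolution spectral sequence for $\kk_*$}
\label{Sec:duality}

Let $\eta\in H^1(\St;\kk_2)$ and $\nu\in H^1(\St;\kk_4)$ be the classes of the
crossed homomorphisms $t_1$ and $t_1^2$. Both vanish on $F$, so both are
inflated from $G_{24}=\St/K$. In cohomological degrees at most $3$ we have
\[ H^*(Q_8;\Ft)=\Ft[a,b]/(a^2+ab+b^2,\;a^2b+ab^2). \]
Over $\Ff$, the first relation is the product of the two $C_3$-eigenvectors
$\tau,\tau^2\in H^1(Q_8;\Ff)$, and each of these has cube $a^2b$. Taking
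$C_3$-invariants, we find that in these degrees $H^*(G_{24};\kk_*)$ is free
over $\Ff[v_2^{\pm1}]$ on $1,\eta,\nu,\eta^2,\nu^2,\eta^3$, with
\begin{equation}\label{eq:relations}
\eta\nu=0,\qquad \nu^3=v_2\eta^3.
\end{equation}
By inflation these relations hold in $H^*(\St;\kk_*)$. We regard the norm
$\zeta$ as a class in $H^1(\St;\kk_0)$.

\begin{lem}\label{lem:k}
Let $t$ be even and not divisible by $6$. For $s\le3$, the following classes,
multiplied by suitable powers of $v_2$, form an $\Ff$-basis of
$H^s(\St;\kk_t)$.
\[
\begin{array}{c|cccc}
 & s=0&s=1&s=2&s=3\\ \hline
t\equiv2\bmod 6 & \text{none}&\eta&\nu^2,\ \zeta\eta&\zeta\nu^2\\
t\equiv4\bmod 6 & \text{none}&\nu&\eta^2,\ \zeta\nu&\zeta\eta^2
\end{array}
\]
\end{lem}

\begin{proof}
The group $C_3$ acts on $\kk_t$ by a nontrivial character. So in the spectral
sequence (G4) for $\kk_t$, the columns $p=1,2$ vanish, and so does $E_1^{3,0}$.
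The restriction $H^s(\St^1;\kk_t)\to H^s(G_{24};\kk_t)$ is therefore injective
for $s\le3$. Inflation along $\St^1\to G_{24}$ is a section of it, so it is
bijective. In particular every class in $H^s(\St^1;\kk_t)$ with $s\le3$ extends
to $\St$. The spectral sequence of the extension $\St^1\to\St\to\Z_2$ now gives
\[ H^s(\St;\kk_t)=H^s(G_{24};\kk_t)\oplus\zeta\cdot H^{s-1}(G_{24};\kk_t)
   \qquad(s\le3).\qedhere \]
\end{proof}

\begin{cor}\label{cor:zero}
If $s\le3$ and $t$ is not divisible by $6$, then the inclusion
$\kk_tx_0\subset W_t$ induces the zero map $H^s(\G;\kk_t)\to H^s(\G;W_t)$.
\end{cor}

\begin{proof}
Each class in Lemma~\ref{lem:k} is a multiple of $\eta$ or $\nu$, and so
restricts to zero on $F$. Apply Proposition~\ref{prop:E2}(2).
\end{proof}

\section{Two maps out of $A_1$}\label{Sec:A1}

Davis and Mahowald \cite{DM} realized each of the four $A$-module structures on
$A(1)$ by a finite spectrum with cells in dimensions $0$ through $6$; see also
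\cite[\S1]{BEM}. We write $A_1$ for the model called $A_1[00]$ in \cite{BEM}.
It is characterized by the vanishing of $Sq^4$ on $H^0A_1$ and on $H^2A_1$.

For any of the four models, the cohomology is free over $E(Q_0,Q_1)$ on
generators of degrees $0$ and $2$, and $Q_i$ acts trivially for $i\ge2$. The
argument of Lemma~\ref{lem:BP} shows that the $BP$-homology is free over
$BP_*/(2,v_1)$ on classes $x_0$ and $x_2$, which have nonzero images in mod $2$
homology. This time there is no room for hidden extensions.

\begin{lem}\label{lem:postnikov}
Let $X$ be a connective spectrum of finite type with $H^*X\cong A/J$. Suppose
that $J$ is zero in degrees below $d$, that in degree $d$ it is spanned by an
element $\theta$, and that $Sq^1\theta\ne0$ in $A$. Let $\Phi_\theta$ be the
fiber of $\theta:H\Ft\to\Sigma^dH\Ft$. Then the generator $X\to H\Ft$ lifts to
a $d$-connected map $X\to\Phi_\theta$. Consequently, for a finite spectrum $B$,
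the map $[B,X]\to[B,\Phi_\theta]$ is bijective if $\dim B<d$ and surjective if
$\dim B=d$.
\end{lem}

\begin{proof}
The cofiber $C$ of $X\to H\Ft$ has cohomology $J$. So $C$ is $(d-1)$-connected
and $\pi_dC$ is cyclic. This group has order $2$ because $Sq^1\theta\neq0$.
Thus $\theta:C\to\Sigma^dH\Ft$ is $(d+1)$-connected. Now compare the fibers of
$H\Ft\to C$ and $H\Ft\to\Sigma^dH\Ft$.
\end{proof}

\begin{prop}\label{prop:f}
There is a map $f:A_1\to Z$ which is surjective in cohomology and satisfies
$2f=0$. The map $P\wedge f$ identifies $\E_*(P\wedge A_1)$ with the submodule
$N_*\subset W_*$.
\end{prop}

\begin{proof}
The algebras $A(2)$ and $A$ agree through degree $7$. So
Lemma~\ref{lem:postnikov} applies to both $Z$ and $k(2)$, with $d=7$ and
$\theta=Q_2$. As $\dim A_1=6$, we obtain
\[ [A_1,Z]\cong[A_1,\Phi_{Q_2}]\cong k(2)^0A_1. \]
This group is annihilated by $2$, since $k(2)$ is a ring spectrum with
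$\pi_0k(2)=\Ft$. It surjects onto $H^0A_1$, since $H^7A_1=0$. Choose $f$ to be
nonzero on $H^0$. Then $f$ is surjective in cohomology, so it is injective in
homology, and it sends the generators $x_0,x_2$ of $BP_*A_1$ to the generators
of $BP_*Z$ with the same names. The last claim follows from \eqref{eq:untwist}.
\end{proof}

There is an exact sequence of Morava modules
\begin{equation}\label{eq:N}
0\to\kk_t\xrightarrow{\ i\ }N_t\xrightarrow{\ p\ }\kk_{t-2}\to0,
\qquad i(1)=x_0,\quad p(x_2)=1.
\end{equation}
By Lemma~\ref{lem:BP}(3), its connecting homomorphism in $\St$-cohomology is
multiplication by $\eta$.

\begin{prop}\label{prop:h}
There is a map $h:A_1\to\Sigma^2A_1$ such that $P\wedge h$ induces
$i\circ p:N_t\to N_{t-2}$ in $\E$-homology.
\end{prop}

\begin{proof}
Since $Sq^4$ vanishes on $H^0A_1$, Lemma~\ref{lem:postnikov} applies to
$X=A_1$ with $d=4$ and $\theta=Sq^4$. The spectrum $B=\Sigma^{-2}A_1$ has
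dimension $4$, and $Sq^4$ vanishes on the generator of $H^0B=H^2A_1$. This
generator therefore lifts to $\Phi_{Sq^4}$, and then to a map $B\to A_1$. Let
$h$ be the double suspension of that map. It is an isomorphism on $H_2$, so in
$BP$-homology it sends $x_2$ to $x_0$. It sends $x_0$ to zero for degree
reasons.
\end{proof}

\begin{prop}\label{prop:onto}
The map $f_*:H^s(\G;N_t)\to H^s(\G;W_t)$ is surjective for $(s,t)=(0,0)$,
$(1,0)$ and $(1,2)$.
\end{prop}

\begin{proof}
We may work over $\St$. By Proposition~\ref{prop:E2}(1), the three targets have
dimensions $1$, $2$ and $1$ over $\Ff$. The first is spanned by $x_0$.

Let $\Lambda\subseteq H^1(\St;\kk_0)$ be the two-dimensional space of
continuous homomorphisms $\St\to\Ff$ which factor through the determinant. By
(G2), every $\lambda\in\Lambda$ vanishes on $G_{24}$, and $\lambda|_F\neq0$ if
$\lambda\ne0$. By Proposition~\ref{prop:E2}(3), the map
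$\lambda\mapsto f_*(\lambda x_0)$ is injective. This settles the case
$(s,t)=(1,0)$.

For $\lambda\in\Lambda$, the product $\eta\lambda\in H^2(\St;\kk_2)$ restricts
to zero on $G_{24}$. By Lemma~\ref{lem:k} it lies in the line spanned by
$\zeta\eta$. Hence $\eta\lambda=0$ for some nonzero $\lambda\in\Lambda$, and
there is a class $a\in H^1(\St;N_2)$ with $p_*a=\lambda$. The restriction of
$a$ to $F$ is a homomorphism $\varphi:F\to N_2$, which is nonzero because
$p\varphi=\lambda|_F$. It is $\St$-equivariant, since $a$ is defined on $\St$.
As $z$ is central, $\varphi(z)$ lies in $N_2^{\St}=(\kk_2x_0)^{C_3}=0$. So
$f_*a\ne0$ by Proposition~\ref{prop:E2}(3), which settles the case
$(s,t)=(1,2)$.
\end{proof}

\section{The $K(2)$-local homotopy groups of $Z$}\label{Sec:homotopy}

Consider the spectral sequence \eqref{eq:hfpss} for $P\wedge Z$. Its $E_2$-page
is concentrated in even $t$, so $d_2=0$. Table~\ref{table} leaves room for just
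two families of differentials:
\begin{align}
d_3&:E_3^{0,t}\to E_3^{3,t+2},&t&\equiv0\bmod6,\label{eq:first}\\
d_3&:E_3^{1,t}\to E_3^{4,t+2},&t&\equiv4\bmod6.\label{eq:second}
\end{align}
The first connects the stems congruent to $0$ and $5$, and the second connects
those congruent to $3$ and $2$. If $P$ is normalized then so is $\Sigma^{6j}P$.
So, in proving a statement for all normalized $P$, we need only treat one stem
in each residue class modulo $6$.

For $P=L_{K(2)}S^0$, the differentials \eqref{eq:first} vanish because of the
bottom cell and the self-map of $Z$ \cite[\S6]{BE2}. A general $P$ has no
bottom cell, and we use the map $h$ instead.

\begin{prop}\label{prop:d3}
The differentials \eqref{eq:first} are zero.
\end{prop}

\begin{proof}
Let $w=d_3(x_0)\in H^3(\G;N_2)$, computed in the spectral sequence for
$P\wedge A_1$. By naturality it is enough to show that $f_*w=0$. We regard $w$
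as a class in $H^3(\St;N_2)$.

By Proposition~\ref{prop:h} we have $h_*x_0=0$, and therefore
\[ i_*p_*w=h_*w=d_3(h_*x_0)=0. \]
The long exact sequence of \eqref{eq:N} shows that $p_*w$ lies in
$\eta\cdot H^2(\St;\kk_{-2})$. By Lemma~\ref{lem:k}, the group
$H^2(\St;\kk_{-2})$ is spanned by $v_2^{-1}\eta^2$ and $v_2^{-1}\zeta\nu$.
Using \eqref{eq:relations} we conclude that
\[ p_*w=c\,v_2^{-1}\eta^3=c\,v_2^{-2}\nu^3\qquad\text{for some }c\in\Ff. \]
Since $\eta\nu=0$, there is a class $\tilde\nu\in H^1(\St;N_6)$ with
$p_*\tilde\nu=\nu$. Then $w-c\,v_2^{-2}\nu^2\tilde\nu$ is in the kernel of
$p_*$, so it comes from $H^3(\St;\kk_2)$. By Lemma~\ref{lem:k} again,
\[ w=c\,v_2^{-2}\nu^2\tilde\nu+c'\,v_2^{-1}\zeta\nu^2x_0
   \qquad\text{for some }c'\in\Ff. \]
Thus $w$ is a multiple of $\nu$, and it restricts to zero on $F$. So does
$f_*w$, and Proposition~\ref{prop:E2}(2) gives $f_*w=0$.
\end{proof}

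\begin{prop}\label{prop:four}
For every $Z\in\ZZ$ and every normalized $P$,
\[
\pi_n(P\wedge Z)\cong
\begin{cases}
(\Z/2)^3&\text{if }n\equiv0,5\bmod6,\\
(\Z/2)^2&\text{if }n\equiv1,4\bmod6.
\end{cases}
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:d3}, no differential enters or leaves these stems, so
the groups have the stated orders. It remains to see that $2$ annihilates them.
For $n=4$ this is clear, since only filtration $2$ occurs.

For $(n,s)=(0,0)$, $(-1,1)$ and $(1,1)$, we apply Lemma~\ref{lem:ext} to
$g=P\wedge f$. Its first hypothesis holds by Proposition~\ref{prop:f}, and its
second by Proposition~\ref{prop:onto}. The third concerns the bidegrees
\[ (s+2,t+2)=(2,2),\quad(3,2),\quad(3,4). \]
It holds by Corollary~\ref{cor:zero}, because $2W_*\subseteq\kk_*x_0$ by
Proposition~\ref{prop:W}. Hence $2\cdot\Fil^s\pi_n\subseteq\Fil^{s+3}\pi_n$. In
each of the three cases, Table~\ref{table} shows that $\Fil^s\pi_n=\pi_n$ and
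$\Fil^{s+3}\pi_n=0$.
\end{proof}

We now exchange the two remaining stems for stems that we already know. Let $D$
denote Spanier--Whitehead duality.

\begin{prop}\label{prop:dual}
The spectrum $Z^\vee=\Sigma^{16}DZ$ belongs to $\ZZ$, the invertible spectrum
$Q=\Sigma^{-2}L_{K(2)}(P^{-1}\wedge I)$ is normalized, and
\[ \Hom\bigl(\pi_n(P\wedge Z),\mathbb Q/\Z\bigr)\cong
   \pi_{14-n}(Q\wedge Z^\vee). \]
\end{prop}

\begin{proof}
The algebra $B(2)$ is a finite-dimensional connected quotient Hopf algebra of
$A(2)$, with top degree $16$. Its linear dual is therefore a free $B(2)$-module
on one generator of degree $-16$. Hence $Z^\vee\in\ZZ$. We have $d(Q)=0$
because $d(P)=0$ and $d(I)=2$.

The spectrum $P\wedge Z$ is $L_2$-local. It is $L_1$-acyclic, because $L_1$ is
smashing and $Z$ has type $2$. So $M_2(P\wedge Z)\simeq P\wedge Z$, and the
left-hand side of the asserted isomorphism is $\pi_{-n}$ of the function
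spectrum from $P\wedge Z$ to $I$. This function spectrum is
\[ L_{K(2)}(P^{-1}\wedge I)\wedge DZ\simeq\Sigma^{-14}Q\wedge Z^\vee.
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pic}]
After suspending $P$, we may assume that it is normalized. If $n$ is congruent
to $2$ or $3$ modulo $6$, then $14-n$ is congruent to $0$ or $5$. By
Proposition~\ref{prop:dual}, and Proposition~\ref{prop:four} applied to $Q$ and
$Z^\vee$, we have
\[ \pi_n(P\wedge Z)\cong(\Z/2)^3\qquad(n\equiv2,3\bmod6). \]
The $E_2$-page has order $8$ in each of these stems. So the differentials
\eqref{eq:second} are zero, and the spectral sequence collapses.

We have shown that $\pi_*(P\wedge Z)$ is a graded $\Ft$-vector space, with
dimensions $3,2,3,3,2,3$ in the degrees congruent to $0,1,\dots,5$. The
self-map $v$ is a $K(2)$-equivalence, so it makes this vector space a module
over the graded field $\Ft[v_2^{\pm1}]$. Such a module is determined by these
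six dimensions. They agree with the numbers of monomials of
$E(a_1,a_3,a_5,\zeta)$ in the six residue classes.
\end{proof}

\appendix
\section{A member of $\ZZ$ whose Morava module is not annihilated by $2$}
\label{appendix}

Here we prove Theorem~\ref{thm:sharp}, by showing that the extension
$2y_{12}=v_2^2x_0$ allowed in Lemma~\ref{lem:BP} really occurs. The idea is to
change an attaching map of $Z$ by a map of Adams filtration $2$.

\begin{prop}\label{prop:twist}
Let $Z\in\ZZ$ satisfy $2\cdot BP_*Z=0$. Then there is a finite spectrum $Z'$
with $H^*Z'\cong H^*Z$ as $A$-modules and $2\cdot BP_{12}Z'\neq0$.
\end{prop}

\begin{proof}
\emph{Step 1: a decomposition of $Z$.} Put $A_1'=\Sigma^6DA_1$ and
$B=\Sigma^9A_1'$. The spectrum $A_1'$ again has cohomology $A(1)$ and cells in
dimensions $0$ through $6$. Dualizing the map $f:A_1\to Z^\vee$ of
Proposition~\ref{prop:f}, we obtain a cofiber sequence
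\[ B\xrightarrow{\ \kappa\ }R\xrightarrow{\ j\ }Z\xrightarrow{\ q\ }\Sigma B \]
which induces a short exact sequence
\begin{equation}\label{eq:ses}
0\to H^*\Sigma B\to H^*Z\to H^*R\to0.
\end{equation}
This sequence splits over $E(Q_0,Q_1)$, because $H^*\Sigma B$ is free and hence
injective. So $H^*R$ is free over $E(Q_0,Q_1)$ on even generators, and $Q_i$
acts trivially on it for $i\geq2$. It follows that $BP_*R$ is concentrated in
even degrees. Since $BP_*B$ is concentrated in odd degrees, $BP_*R$ embeds in
$BP_*Z$. In particular $2\cdot BP_*R=0$.

\emph{Step 2: an invariant measuring multiplication by $2$.} Let $b$ generate
$BP_{11}B\cong\Z/2$, and extend it to a map
$\bar b:S^{11}\cup_2e^{12}\to BP\wedge B$. Suppose that $Y$ satisfies
$BP_{11}Y=0$ and $2\cdot BP_{12}Y=0$. The pinch map then gives an isomorphism
$BP_{12}Y\cong[S^{11}\cup_2e^{12},BP\wedge Y]$. For $\varphi:B\to Y$, let
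$\mu(\varphi)\in BP_{12}Y$ correspond to $(BP\wedge\varphi)\circ\bar b$. The
invariant $\mu$ is additive in $\varphi$ and natural in $Y$. It is the Toda
bracket $\langle\varphi,b,2\rangle$. Thus, in the exact sequence
\[ 0\to BP_{12}Y\to BP_{12}C\varphi\to BP_{11}B\to0, \]
twice any lift of $b$ equals $\mu(\varphi)$. In particular $\mu(\kappa)=0$.

\emph{Step 3: a map on which $\mu$ is nonzero.} Composing $\bar b$ with
$BP\to H\Z_{(2)}$ gives a map of $H\Z_{(2)}$-modules from
$H\Z_{(2)}\wedge(S^{11}\cup_2e^{12})$ to $H\Z_{(2)}\wedge B$. The induced map
in mod $2$ homology commutes with the Bockstein and is nonzero on the bottom
class. So it takes the top class to some nonzero $e\in H_{12}B$. Choose a class
in $H^{12}B$ which is nonzero on $e$. As $\Sigma^{-12}B$ has dimension $3$,
Lemma~\ref{lem:postnikov} lifts this class to a map $g:B\to\Sigma^{12}Z$. By
construction $\mu(g)=x_0$.

The self-map $v$ takes $x_0$ to a nonzero primitive element of $BP_6Z$. By
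Lemma~\ref{lem:BP}(3), the only such element is $v_2x_0$. Therefore the
composite
\[ \delta'=v\circ\Sigma^6v\circ g:B\to Z \]
satisfies $\mu(\delta')=v_2^2x_0\neq0$. The map $v$ is zero in cohomology,
because $H^*Z$ is generated in degree $0$. So $\delta'$ has Adams filtration at
least $2$.

\emph{Step 4: lifting $\delta'$ to $R$.} Suppose that an $A$-module is free
over $A(1)$ and vanishes in degrees below $m$. The kernel of its minimal free
cover is again free over $A(1)$. This kernel vanishes in degrees below $m+4$,
since $A(1)$ and $A$ agree through degree $3$. Hence the second syzygy of
$H^*A_1'$ vanishes in degrees below $8$, and the second stage of a minimal
Adams tower for $A_1'$ is $5$-connected. The map
$\Sigma^{-10}(q\delta'):\Sigma^{-1}A_1'\to A_1'$ factors through this stage,
and its source has dimension $5$. So $q\delta'=0$, and $\delta'=j\delta$ for
some $\delta:B\to R$.

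Since $j^*$ is surjective, $\delta$ is zero in cohomology. It therefore defines
a class $[\delta]\in\Ext^1_A(H^*R,H^*\Sigma B)$, whose image in
$\Ext^1_A(H^*Z,H^*\Sigma B)$ is $[\delta']=0$. The only nonzero endomorphism of
degree $0$ of the cyclic module $H^*\Sigma B$ is the identity. So the long
exact sequence of \eqref{eq:ses} shows that $[\delta]$ is either $0$ or
$[\kappa]$. As $j\kappa=0$, we may replace $\delta$ by $\delta+\kappa$ if
necessary, and assume that $[\delta]=0$.

\emph{Step 5: the spectrum $Z'$.} Let $Z'$ be the cofiber of
$\kappa+\delta:B\to R$. Since $[\kappa+\delta]=[\kappa]$, we have
$H^*Z'\cong H^*Z$ as $A$-modules. On the other hand,
\[ j_*\mu(\kappa+\delta)=j_*\mu(\delta)=\mu(\delta')\neq0. \]
By Step 2, the group $BP_{12}Z'$ contains an element of order $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $2\cdot BP_*Z\ne0$, take $Z'=Z$. Otherwise take the spectrum of
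Proposition~\ref{prop:twist}. In both cases $Z'\in\ZZ$, and
Lemma~\ref{lem:BP}(1) forces $2y_{12}=v_2^2x_0$ in $BP_*Z'$. This element is
nonzero in $M_*\subset\E_*Z'$. So $2$ annihilates neither $\E_*Z'$ nor the
identity map of $L_{K(2)}Z'$.

By \cite{LN}, there is a map of ring spectra $\tmf\to\tmf_1(3)$, and
$\tmf_1(3)$ is a form of $BP\langle2\rangle$. In particular there is a map
$BP\to\tmf_1(3)$ which is an isomorphism on homotopy groups through degree
$13$. So $\pi_{12}(\tmf_1(3)\wedge Z')\cong BP_{12}Z'$ has an element of order
$4$. This group is a retract of $\pi_{12}(\tmf_1(3)\wedge\tmf\wedge Z')$. If
$\tmf\wedge Z'$ were equivalent to $k(2)$, the latter group would be
$k(2)_{12}\tmf_1(3)$, which is annihilated by $2$.
\end{proof}

\end{document}
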